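\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\cw}{cw}
\newcommand{\set}[1]{\left\{#1\right\}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}

\begin{document}
\title{Deciding Clique-Width in Dense Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C85, 68Q27; Secondary 05C75}
\keywords{Clique-width, Fixed-parameter tractability, Half graphs, Permutation graphs}

\begin{abstract}
We study the problem of deciding whether a graph has clique-width at most $k$, which is NP-complete already for a fixed value of $k$.
We show that it is fixed-parameter tractable, in almost linear time, on every hereditary class that misses a member of each of two explicit sequences of graphs.
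This covers all edge-stable classes, as well as interval, permutation, circle, circular-arc, AT-free and claw-free graphs.
The proof rearranges an optimal expression along a cut without spending an additional label.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A \emph{$k$-expression} builds a graph from single vertices with labels in $\set{1,\dots,k}$. It may take disjoint unions, change every label $a$ into $b$, and join all vertices labelled $a$ to all vertices labelled $b\neq a$. The \emph{clique-width} $\cw(G)$ is the least $k$ for which $G$ has a $k$-expression \cite{CO}. We are concerned with computing this number exactly:
\begin{problem}\label{problem}
Let $\mathcal C$ be a class that contains dense graphs, such as the interval graphs, the permutation graphs, or the graphs without a large half graph. Can one decide in time $f(k)\,n^{O(1)}$ whether a graph $G\in\mathcal C$ with $n$ vertices satisfies $\cw(G)\leq k$?
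\end{problem}
The interest in clique-width comes from a theorem of Courcelle, Makowsky and Rotics \cite{CMR}: once a $k$-expression is given, every monadic second-order property of the graph can be tested in linear time. Graphs of clique-width at most $3$ are recognized in polynomial time in \cite{CHLRR}. In \cite{FRRS} it is shown that deciding $\cw(G)\leq k$ is NP-complete when $k$ is part of the input, and the following question is raised:
\begin{problem}\label{problem2}
Can graphs of clique-width at most $k$ be recognized in polynomial time for every fixed $k$?
\end{problem}
There has been much recent progress on this question. Szeider \cite{Sz} has announced a polynomial algorithm for $k\leq 6$.\footnote{We know this work only through its citation in \cite{approx}, so we cannot compare the methods.} Balab\'an \cite{Ba} proved that the case $k=92$ is NP-complete, so the general answer is negative unless $\mathrm P=\mathrm{NP}$. On the other hand, clique-width has fixed-parameter approximation algorithms \cite{OS,KS}, now even with ratio $2$ \cite{approx}.

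An exact algorithm for all $k$ therefore has to restrict the input, which leads to Problem~\ref{problem}. The closest earlier result is due to Espelage, Gurski and Wanke \cite{EGW}, who decide $\cw(G)\leq k$ in linear time on graphs of bounded tree-width. By \cite{GW}, graphs of bounded clique-width without a subgraph $K_{t,t}$ have bounded tree-width, so the problem is fixed-parameter tractable on graphs without such a subgraph. This argument is confined to sparse graphs. For interval graphs or permutation graphs we know of no earlier algorithm that is even polynomial for every fixed $k$.

We show that it is enough to exclude two induced subgraphs. Let $F_h$ be the bipartite graph on the $3h$ vertices $u_a,y_a,w_a$, where $1\leq a\leq h$, with the edges
\begin{equation}\label{eq:F}
y_aw_b\quad\text{for } a\leq b,\qquad\qquad u_aw_b\quad\text{for } a\neq b\;.
\end{equation}
So $F_h$ consists of a half graph and the bipartite complement of a matching, glued along one side. Let $F_h^*$ be the split graph obtained by turning $\set{w_1,\dots,w_h}$ into a clique. We call a graph \emph{$h$-free} if it contains neither $F_h$ nor $F_h^*$ as an induced subgraph. Our main result is that $\cw(G)\leq k$ can be decided in time
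\[ f(k,h)\,\bigl(n^{1+o(1)}+m\bigr) \]
for $h$-free graphs with $n$ vertices and $m$ edges. This solves Problem~\ref{problem} for the classes named there and for many others. Some restriction is needed by \cite{Ba}, but we do not claim that ours is the weakest possible. In particular, it does not cover all bipartite graphs or all split graphs. The function $f$ is very large.

Our method follows the dealternation lemma of Boja\'nczyk and Pilipczuk for tree-width \cite{BP}, which builds on the typical sequences of \cite{BK} and was carried over to rank-width in \cite{KS}. The algorithm is a graph reduction in the sense of \cite{ACPS}. The difficulty specific to clique-width is that the two sides of a cut may save labels by sharing them. Our contribution is to show that if such sharing repeatedly obstructs the rearrangement, then $F_h$ or $F_h^*$ appears.

The remaining sections are arranged as follows. Section~\ref{sec:prelim} describes clique-width by nested partitions and by terms. Section~\ref{sec:main} contains the dealternation result, Theorem~\ref{thm:pieces}, and the algorithm, Theorem~\ref{thm:main}. In Section~\ref{sec:further} we apply the latter to concrete classes, and we show that a bound on the clique-width of a whole class can be decided. The appendix proves that the descriptions in Section~\ref{sec:prelim} are equivalent.

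\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Graphs are finite and simple, and $[k]$ stands for $\set{1,\dots,k}$. A vertex set $X$ is \emph{complete} to a vertex set $Y$ if each vertex of $X$ is adjacent to each vertex of $Y$. In particular, $X$ and $Y$ are then disjoint. An \emph{$r$-labelled graph} is a graph together with a map from its vertices to $[r]$.

A \emph{cut} $(A,B)$ of $G$ is a partition of $V(G)$ into two nonempty \emph{sides}. The \emph{type} of a vertex consists of its side and its set of neighbours on the other side. For partitions $P,Q$ of possibly different sets, $P\leq Q$ means that every class of $P$ is contained in a class of $Q$.

\subsection{Layouts}
We mostly work with the following variant of the description of clique-width by nested partitions, see \cite{CHMPR}. If the leaves of a rooted tree are the vertices of $G$, then $V_t$ denotes the set of leaves below a node $t$. An edge of $G$ \emph{crosses at} the lowest common ancestor of its ends.
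\begin{definition}
A \emph{$k$-layout} of $G$ is a rooted binary tree with leaf set $V(G)$, together with a partition $P_t$ of $V_t$ into at most $k$ classes for each node $t$, such that:
\begin{itemize}
\item[(L1)] If $t'$ is a child of $t$, then $P_{t'}\leq P_t$.
\item[(L2)] If an edge $xv$ crosses at $t$, then the classes of $x$ and $v$ in $P_t$ are complete to each other.
\end{itemize}
\end{definition}
\noindent Applying these conditions to the ancestors of $t$ gives:
\begin{itemize}
\item[(L3)] Vertices in the same class of $P_t$ have the same neighbours outside $V_t$.
\end{itemize}
A layout can be \emph{restricted} to a set $S$ of vertices. For this we intersect all classes with $S$, delete the nodes with no vertex of $S$ below them, and suppress the nodes with one child. The result is a $k$-layout of $G[S]$.

\subsection{Terms}
Let $\rho_1,\rho_2\colon[k]\to[k]$ be maps and let $J$ be a set of two-element subsets of $[k]$. These data define an operation on two $k$-labelled graphs: relabel them by $\rho_1$ and $\rho_2$, take the disjoint union, and join the labels $a$ and $b$ for every $\set{a,b}\in J$. A \emph{$k$-term} is a rooted binary tree with such an operation at each inner node and a vertex labelled $1$ at each leaf. Its \emph{value} is the labelled graph it builds. A term is \emph{prompt} if the value of every subterm is, apart from the labels, an induced subgraph of the value of the whole term.
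\begin{proposition}\label{prop:equiv}
For a graph $G$, the following are equivalent:
\begin{enumerate}
\item $\cw(G)\leq k$.
\item $G$, with some labelling, is the value of a $k$-term.
\item $G$ has a $k$-layout.
\end{enumerate}
Moreover, a $k$-layout yields a prompt $k$-term on the same tree. For fixed $k$, a $k$-expression can be converted into a prompt $k$-term in linear time.
\end{proposition}
The routine proof is given in the appendix. Our algorithm starts from an approximate expression, which is supplied by the next theorem. It is stated in \cite{KS} for rank-width, and rank-width is at most clique-width by \cite{OS}.
\begin{theorem}[\cite{KS}]\label{thm:KS}
Given $k$ and a graph $G$ with $n$ vertices and $m$ edges, one can in time $O_k(n^{1+o(1)})+O(m)$ either conclude that $\cw(G)>k$ or find a $(2^{k+1}-1)$-expression for $G$.
\end{theorem}

\section{Main results}\label{sec:main}
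We first show that an optimal layout of an $h$-free graph need not alternate often between the sides of a cut with few types. From this we deduce that one side can be replaced by a graph of bounded size.

\subsection{Dealternation}
In this subsection, $(A,B)$ is a cut of $G$ with at most $r$ types.
\begin{definition}
A node $t$ of a layout is \emph{mixed} if $V_t$ meets both sides. A mixed node is a \emph{fork} if both its children are mixed, and a \emph{tip} if neither is. Any other mixed node is an \emph{$A$-node} or a \emph{$B$-node}, according to the side that contains the leaves below its unmixed child. The \emph{pieces} of $A$ are the following parts of the tree:
\begin{enumerate}
\item For each tip, the subtree of the child whose leaves lie in $A$.
\item Each maximal path of $A$-nodes, together with the subtrees of the unmixed children of these nodes.
\end{enumerate}
\end{definition}
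\noindent The pieces are disjoint, and each vertex of $A$ is a leaf in one of them.
\begin{theorem}\label{thm:pieces}
There is a computable function $\kappa$ with the following property. If $G$ is $h$-free and $\cw(G)\leq k$, then $G$ has a $k$-layout in which $A$ has at most $\kappa(k,h,r)$ pieces.
\end{theorem}
The proof needs five lemmas. Fix a $k$-layout and a path $t_0,t_1,\dots$ in it, where each node is a child of the next. We abbreviate $V_i=V_{t_i}$, $P_i=P_{t_i}$ and $R_i=V_i\setminus V_{i-1}$. The class of $v$ in $P_i$ is denoted by $[v]_i$. The edges crossing at $t_i$ are those between $V_{i-1}$ and $R_i$.

\begin{lemma}\label{lem:marks}
For every $L$ there is a number $N$, computable from $k,r,L$, such that any $N$ indices include indices $q_0<\dots<q_L$ with the following property. Put $O=V_{q_0}$ and $\Omega=V_{q_L}$. Then $\Omega$ has a colouring with at most $k$ colours, with colour classes $\Omega_c$ and $O_c=O\cap\Omega_c$, such that:
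\begin{enumerate}
\item For $i\leq q_L$, every class of $P_i$ is monochromatic.
\item For $\ell<L$, the vertices of $V_{q_\ell}$ of one colour lie in one class of $P_{q_{\ell+1}}$.
\item Every vertex of $\Omega$ has the same type and colour as some vertex of $O$.
\item If $O_c$ is complete to $O_d$, then $\Omega_c$ is complete to $\Omega_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
To indices $q<q'$ assign the number of classes of $P_{q'}$ that meet $V_q$. By Ramsey's theorem we find $q'_0<\dots<q'_{L'}$, with $L'$ as large as we wish, such that this number has the same value $s\leq k$ for all pairs. Colour the vertices of $V_{q'_{L'-1}}$ by their classes in $P_{q'_{L'}}$. For $\ell<L'$, the partition that $P_{q'_{\ell+1}}$ induces on $V_{q'_\ell}$ refines the partition by colours. Both have $s$ classes, so they coincide. Hence any $L+1$ consecutive indices among $q'_0,\dots,q'_{L'-1}$ satisfy (1) and (2).

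For each pair of vertices of $V_{q'_\ell}$ that are equal or non-adjacent, record their two types and their two colours. The set of records grows with $\ell$ and has at most $(rk)^2$ elements. If $L'$ is large enough, it is constant for $L+1$ consecutive values $\ell<L'$. The corresponding indices satisfy (3) and (4).
\end{proof}

We fix such indices and call them \emph{marks}. Two colours $c,d$ are \emph{linked} if $O_c$ is complete to $O_d$. No colour is linked to itself. For $q_1\leq i\leq q_L$, let $D_c(i)$ be the class of $P_i$ that contains $O_c$. We call these classes \emph{persistent} and the other classes of $P_i$ \emph{transient}. In these terms, property (2) reads:
\begin{equation}\label{eq:transient}
\text{If } q_{\ell+1}\leq i\leq q_L, \text{ then no transient class of } P_i \text{ meets } V_{q_\ell}\;.
\end{equation}
A vertex of $G$ \emph{sees} the colour $d$ if it is complete to $O_d$.

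\begin{lemma}\label{lem:see}
Let $v$ be a vertex of $G$ and let $d$ be a colour.
\begin{itemize}
\item[(a)] If $v$ sees $d$, then $v$ is adjacent to all vertices of $\Omega_d$ on the other side.
\item[(b)] Let $v\notin V_{q_1}$. If $v$ has a neighbour in $O_d$, or a neighbour in $\Omega_d$ on the other side, then $v$ sees $d$.
\item[(c)] Let $v\in R_i$ with $q_1<i\leq q_L$. If $v$ sees $d$, then $[v]_i$ is complete to $D_d(i)$. If in addition $v\in D_c(i)$, then $c$ and $d$ are linked.
\end{itemize}
\end{lemma}
\begin{proof}
Each vertex of $\Omega_d$ has the type of a vertex of $O_d$. This gives (a), and it reduces the second case of (b) to the first. The first case is (L3) for the class $D_d(q_1)$. Part (c) is (L2) for an edge from $v$ to $O_d$.
\end{proof}

Let $q_1\leq i\leq q_{L-1}$ and let $X$ be a transient class of $P_i$ of colour $c$. We say that $X$ \emph{survives} if it is not contained in $D_c(i+1)$. We call $X$ \emph{ripe} if a vertex outside $V_i$ is complete to $X$ exactly when it sees $c$. By (L3), the vertices of $X$ and of $O_c$ then have the same neighbours outside $V_i$.

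To \emph{absorb} a surviving class $X$ means to move its vertices into $D_c(j)$ for all $j$ with $i<j<q_L$. By \eqref{eq:transient} they already belong to $D_c(q_L)$. So absorption preserves (L1) and the properties in Lemma~\ref{lem:marks}, and it does not increase the number of classes. It may destroy (L2). We absorb surviving classes for as long as this is possible without destroying (L2). The process stops, since each step enlarges a persistent class and shrinks none. The tree is not changed. \emph{From now on we assume that no further class can be absorbed.}

\begin{lemma}\label{lem:block}
Let $q_1\leq i\leq q_{L-1}$ and let $X$ be a ripe surviving class of $P_i$ of colour $c$. Then there are an index $j$ with $i<j<q_L$ and vertices
\[ u\in X,\qquad w\in V_i\setminus X,\qquad y\in R_j\cap D_c(j) \]
such that $[w]_j$ is transient, $w$ sees $c$, and $w$ is adjacent to $y$ but not to $u$. The colour of $w$ is not linked to $c$, and $u,w,y$ lie on the same side.
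\end{lemma}
\begin{proof}
Absorbing $X$ violates (L2) for some edge $xy$ with $x\in V_{j-1}$, $y\in R_j$ and $i<j<q_L$. If $x\in X$, then by ripeness we may replace $x$ with a vertex of $O_c$. So assume $x\notin X$. Before the absorption, $[x]_j$ is complete to $[y]_j$, and the only class of $P_j$ that grows is $D_c(j)$. Hence one of the two classes is $D_c(j)$, and the other one contains a vertex $w\notin X$ that is not adjacent to some $u\in X$.

The vertex $w$ is complete to $D_c(j)$, so it sees $c$. By ripeness, $w\in V_i$. Its colour $e$ is not linked to $c$, by Lemma~\ref{lem:marks}(4). As $[w]_j$ is complete to $D_c(j)$, it follows that $[w]_j$ is transient.

Suppose that $[x]_j=D_c(j)$. Then $y$ sees $c$, so it is adjacent to $u$ by ripeness. By (L2), $u$ is complete to $[y]_j$, which contains $w$. This is a contradiction. Therefore $y\in D_c(j)$, and $w$ is adjacent to $y$.

By Lemma~\ref{lem:see}(a), $u$ and $w$ lie on the same side. If $y$ were on the other side, then it would see $e$ by (b), and $c$ and $e$ would be linked by (c).
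\end{proof}

Call a number $\ell$ with $3\leq\ell\leq L-2$ \emph{bad} if some $P_i$ with $q_\ell\leq i<q_{\ell+1}$ has a surviving class that meets both sides. The next lemma is the central step. It shows that each bad number yields one triple $u_a,y_a,w_a$ of \eqref{eq:F}.

\begin{lemma}\label{lem:witness}
If $\ell$ is bad, then there are colours $c,e$ and distinct vertices $u,y\in\Omega_c$ and $w\in\Omega_e$ in $V_{q_{\ell+2}}\setminus V_{q_{\ell-2}}$ such that:
\begin{enumerate}
\item The only edge among $u,y,w$ is $yw$.
\item The vertex $w$ sees $c$, the vertex $u$ sees $e$ but not $c$, and the vertex $y$ sees neither $c$ nor $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_0$ be a surviving class of $P_{i_0}$ that meets both sides, where $q_\ell\leq i_0<q_{\ell+1}$, and let $c$ be its colour. Let $i\leq i_0$ be the least index such that $P_i$ has a class $X\subseteq X_0$ that meets both sides. By \eqref{eq:transient} we have $i>q_{\ell-1}$. The class $X$ is transient and survives, because $X_0$ does. It is also ripe. Indeed, for each $v\notin V_i$ it contains a vertex on the side opposite to $v$, so this follows from (L3) and Lemma~\ref{lem:see}(a),(b).

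Take $j,u,w,y$ from Lemma~\ref{lem:block} and let $e$ be the colour of $w$. By symmetry we may assume $u,w,y\in B$. The class $[w]_j$ is transient, $j>q_{\ell-1}$ and $w\in V_{q_{\ell+1}}$. So \eqref{eq:transient} gives $w\notin V_{q_{\ell-2}}$ and $j<q_{\ell+2}$. Hence the three vertices lie in the required set. By Lemma~\ref{lem:see}(c), $y$ sees only colours linked to $c$, so it sees neither $c$ nor $e$. Since $X$ is ripe, $y$ is not adjacent to $u$. It remains to determine what $u$ sees.

We first note:
\begin{equation}\label{eq:linked}
\text{If } v\in A\cap\Omega \text{ sees } c, \text{ then } v \text{ is complete to } \Omega_c\;.
\end{equation}
Indeed, $v$ is adjacent to $y$ by Lemma~\ref{lem:see}(a), so $y$ sees the colour of $v$ by (b). This colour is therefore linked to $c$, and Lemma~\ref{lem:marks}(4) applies.

Choose $z\in X\cap A$. We claim that $z\in R_i$. Otherwise consider $Z=[z]_{i-1}\subseteq X$. This class is transient and survives, and $Z\subseteq A$ by the minimality of $i$. We check that it is ripe. As $X$ is ripe, only vertices $v\in R_i$ have to be considered.
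\begin{itemize}
\item If $v$ is complete to $Z$, then it is complete to $X$ by (L2). So it has a neighbour of colour $c$ on the other side, and it sees $c$.
\item If $v$ sees $c$, then it is complete to $Z$. This follows from Lemma~\ref{lem:see}(a) for $v\in B$ and from \eqref{eq:linked} for $v\in A$.
\end{itemize}
Now Lemma~\ref{lem:block}, applied to $Z$, yields a vertex of $A\cap\Omega$ that sees $c$ and is not complete to $Z$. This contradicts \eqref{eq:linked} and proves the claim.

Since $w$ sees $c$, it is adjacent to $z$, and so $z$ sees $e$. Because $z\in R_i$, Lemma~\ref{lem:see}(c) shows that $X$ is complete to $D_e(i)$. Thus $u$ sees $e$.

Finally, suppose that $u$ sees $c$. We apply parts (a) and (b) of Lemma~\ref{lem:see} in turn. The vertex $u$ is adjacent to $z$, so $z$ sees $c$. Then $z$ is adjacent to $y$, so $y$ sees $c$. We have already excluded this.
\end{proof}

\begin{lemma}\label{lem:few}
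If $G$ is $h$-free, then fewer than $10k^2h$ numbers are bad.
\end{lemma}
\begin{proof}
Otherwise there are bad numbers $\ell_1<\dots<\ell_h$, congruent modulo $5$, for which Lemma~\ref{lem:witness} gives triples $u_a,y_a,w_a$ with the same colours $c,e$, and such that all or none of the $w_a$ see $e$. Let $a<b$. By \eqref{eq:transient}, the $a$-th triple lies in persistent classes of $P_{q_{\ell_a+3}}$. The $b$-th triple lies outside $V_{q_{\ell_a+3}}$. By (L3), a vertex $v$ of the $b$-th triple is adjacent to a vertex $x$ of the $a$-th triple if and only if $v$ sees the colour of $x$.

Therefore $w_b$ is adjacent to $u_a$ and $y_a$, the only neighbour of $u_b$ in the $a$-th triple is $w_a$, and $y_b$ has no neighbour in that triple. So the $3h$ vertices induce $F_h^*$ if the $w_a$ see $e$, and $F_h$ if they do not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
A \emph{switch} is an edge of the tree between an $A$-node and a $B$-node. Choose a $k$-layout with as few forks as possible and, subject to this, with as few switches as possible. Put
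\[ L=4+10k^2h\cdot 4\cdot 3^{2k+1} \]
and take $N$ from Lemma~\ref{lem:marks}. On a path $t_0,t_1,\dots$ from a tip to the root, call $i\geq1$ an \emph{event} if $t_i$ is a fork or $t_{i-1}t_i$ is a switch.

It suffices to show that every such path has fewer than $N$ events. Indeed, there are then at most $2^N$ tips. Each maximal path of $A$-nodes is contained in a path from a tip to the root, and it starts directly above a tip, a fork or a $B$-node. So $A$ has at most $\kappa=(N+1)2^N$ pieces.

Suppose that some path has $N$ events. Choose the marks among them and absorb classes as described above. We will rearrange a part of this path.

\emph{Step 1: Choosing the part.}
Let $\alpha_i$ and $\beta_i$ be the numbers of surviving classes of $P_i$ that are contained in $A$ and in $B$, respectively. By Lemma~\ref{lem:few} there are $4\cdot3^{2k+1}$ consecutive numbers $\ell$ between $3$ and $L-2$ that are not bad. Let $I$ be the union of their intervals $q_\ell\leq i<q_{\ell+1}$. Divide $I$ into three parts, each made of equally many consecutive intervals. If the minimum of $\alpha_i$ or of $\beta_i$ over some part is larger than over $I$, replace $I$ by this part and repeat.

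This happens at most $2k$ times. Afterwards each of the three parts contains at least four marks and attains both minima. Choose $p$ in the first part with $\beta_p$ minimal and $p'$ in the last part with $\alpha_{p'}$ minimal. Then
\begin{equation}\label{eq:min}
\beta_p\leq\beta_i\quad\text{and}\quad\alpha_{p'}\leq\alpha_i\qquad\text{for } p\leq i\leq p'\;.
\end{equation}
Moreover, at least four events $i$ satisfy $p<i\leq p'$, and no surviving class of $P_p$ or $P_{p'}$ meets both sides.

\emph{Step 2: The new layout.}
Let $P_i^+$ arise from $P_i$ by merging each transient class that does not survive into the persistent class of its colour. Then $P_i\leq P_i^+\leq P_{i+1}$. If $P$ and $Q$ are two of these partitions, let $P*Q$ have the following classes:
\begin{itemize}
\item For each colour, the persistent class $(D\cap A)\cup(D'\cap B)$, where $D$ and $D'$ are the persistent classes of this colour in $P$ and $Q$.
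\item As transient classes, the nonempty sets $X\cap A$ with $X$ transient in $P$, and the nonempty sets $X\cap B$ with $X$ transient in $Q$.
\end{itemize}
These classes are monochromatic, and $*$ is monotone in both arguments with respect to $\leq$.

We replace $t_{p+1},\dots,t_{p'}$ by a path that first attaches the sets $R_i\cap A$ and then the sets $R_i\cap B$, each time for $i=p+1,\dots,p'$. Empty sets are skipped. Each set carries the restriction of the old layout of $R_i$. The node that attaches $R_i\cap A$ gets the partition $P_i*P_p^+$, and the node that attaches $R_i\cap B$ gets $P_{p'}^+*P_i$. All other nodes keep their partitions.

No transient class of $P_p^+$ or $P_{p'}^+$ meets both sides. Hence
\[ P_p\leq P_p^+=P_p^+*P_p^+\qquad\text{and}\qquad P_{p'}^+*P_{p'}^+=P_{p'}^+\leq P_{p'+1}\;, \]
and monotonicity gives (L1) along the path. It also holds for the attached subtrees, since each of their classes lies on one side and in one class of $P_i$.

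At most $k-\beta_i$ classes of $P_i$ are persistent or meet $A$. So by \eqref{eq:min} the partition $P_i*P_p^+$ has at most $k-\beta_i+\beta_p\leq k$ classes. In the same way, $P_{p'}^+*P_i$ has at most $k-\alpha_i+\alpha_{p'}\leq k$ classes.

\emph{Step 3: Verifying \textup{(L2)}.}
Only the nodes of the new path need attention. Let $xv$ be an edge crossing at the node that attaches $R_i\cap A$, where $v\in R_i\cap A$. Then $x\in V_{i-1}\cap A$ or $x\in\Omega\cap B$. Let $c$ and $d$ be the colours of $v$ and $x$, and let $K_v$ and $K_x$ be their new classes. There are two cases.

Assume first that $x\in B$ or $x\in D_d(i)$. Then $K_x\subseteq D_d(i)\cup(\Omega_d\cap B)$. The vertex $v$ sees $d$, by Lemma~\ref{lem:see}(b) if $x\in B$ and by (L2) in the old layout otherwise. If $v\in D_c(i)$, then $c$ and $d$ are linked by Lemma~\ref{lem:see}(c), and we are done. If not, then $K_v=[v]_i\cap A$. This set is complete to $D_d(i)$ by (c), and hence to $\Omega_d\cap B$ by (a).

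In the remaining case $K_x=[x]_i\cap A$, and $[x]_i$ is complete to $[v]_i$ by (L2) in the old layout. If $[v]_i$ is transient, then $K_v\subseteq[v]_i$ and we are done. Otherwise $K_v\subseteq D_c(i)\cup(\Omega_c\cap B)$. The set $K_x$ is then complete to $D_c(i)$, and hence to $\Omega_c\cap B$ by (a).

The same argument with the sides exchanged applies to the nodes that attach the sets $R_i\cap B$. So we have constructed a $k$-layout of $G$.

\emph{Step 4: The contradiction.}
The new path and its attached subtrees contain no fork. If one of $t_{p+1},\dots,t_{p'}$ was a fork, then the number of forks has decreased. Otherwise this number is unchanged, and there were at least four switches between $t_p$ and $t_{p'+1}$. Now there are at most three. Both cases contradict the choice of the layout.
\end{proof}

\subsection{Replacing one side of a cut}
Fix $k,h,r$ and a number $g\geq 3h$, and put $\kappa=\kappa(k,h,r+2^r)$. We now allow one leaf of a $k$-term to be a \emph{hole}, into which a $k$-labelled graph can be substituted. The value of such a term is understood with the empty graph in the hole. The term relabels a substituted graph by some map $\rho\colon[k]\to[k]$, and within that graph it joins some set $K$ of pairs of original labels. Each vertex $v$ of the term itself ends with some label $\lambda(v)$. It is joined to those substituted vertices whose original label lies in some set $\mu(v)\subseteq[k]$. For a term without a hole, $\rho$, $K$ and $\mu$ are left undefined.

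\begin{definition}
Let $H$ be an $r$-labelled graph with labelling $\theta$.
\begin{enumerate}
\item A \emph{splitting} of $H$ is a sequence $C_1,\dots,C_s$ of $s\leq\kappa$ many $k$-terms, each with at most one hole. Their vertex sets must partition $V(H)$, and their values must be induced subgraphs of $H$, apart from the labels.
\item The \emph{tag} of a vertex $v$ of $C_i$ is $(i,\theta(v),\lambda(v),\mu(v))$.
\item The \emph{signature} of the splitting consists of the data $(\rho,K)$ of each $C_i$ and of a set of triples. For all $v,v'\in V(H)$, this set contains the triple formed by their tags and the information whether they are adjacent. The case $v=v'$ is included and counts as non-adjacent.
\item The \emph{profile} of $H$ consists of the set of signatures of its splittings and the set of isomorphism types of its labelled induced subgraphs with at most $g$ vertices.
\end{enumerate}
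\end{definition}
There are only finitely many profiles. The profile of $H$ can be computed by exhaustive search, since there are finitely many terms on a given vertex set.

Let $(A,B)$ be a cut of $G$, and let $H=G[A]$ be $r$-labelled so that vertices with equal labels have equal neighbourhoods in $B$. Let $H'$ be an $r$-labelled graph with the same profile as $H$. In particular, it uses the same labels. We form a graph $G'$ from $H'$ and $G[B]$ by giving each vertex of $H'$ the neighbourhood in $B$ that belongs to its label.

\begin{lemma}\label{lem:replace}
The graphs $G$ and $G'$ have the same induced subgraphs with at most $g$ vertices. If $G$ is $h$-free, then $\cw(G)\leq k$ if and only if $\cw(G')\leq k$.
\end{lemma}
\begin{proof}
The first statement follows from the second part of the profile. Let $G$ be $h$-free. As $g\geq3h$, so is $G'$. The situation is therefore symmetric, and we only have to show that $\cw(G)\leq k$ implies $\cw(G')\leq k$.

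The cut has at most $r+2^r$ types. By Theorem~\ref{thm:pieces} and Proposition~\ref{prop:equiv}, $G$ is the value of a prompt $k$-term $E$ in which $A$ has at most $\kappa$ pieces. We regard the pieces as terms. A path of $A$-nodes gets a hole in place of the mixed child of its lowest node. A piece contains the lowest common ancestor of any two of its vertices. Since $E$ is prompt, the pieces thus form a splitting of $H$. Replace them by the terms of a splitting of $H'$ with the same signature, and call the result $E'$. We claim that the value of $E'$ is $G'$.

Let each vertex of $B$ be its own tag. Say that two vertices are joined \emph{externally} if they are joined by an operation that does not belong to a piece containing both. A vertex leaves its piece with the label $\lambda$, and any other piece acts on it only through the data $\rho$, $K$ and $\mu$. Hence the tags of two vertices decide whether they are joined externally, and they do so by the same rule in $E$ and in $E'$.

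Let $v,v'$ be distinct vertices of $G'$. There are vertices $x,x'$ of $G$ with the same tags and the same adjacency. If $v$ and $v'$ do not lie in a common piece, then neither do $x$ and $x'$, and $x\neq x'$. So $E'$ joins $v$ and $v'$ exactly if $E$ joins $x$ and $x'$, as required.

Now let $v,v'$ lie in a common piece. If they are adjacent, then this piece joins them. If they are not, then it does not join them, and we have to exclude an external join. For $x\neq x'$ it is excluded because $E$ does not join $x$ and $x'$. For $x=x'$ it is excluded because $v$ and $v'$ leave their piece with the same label.
\end{proof}

\subsection{The algorithm}
We apply Lemma~\ref{lem:replace} along an approximate expression.
\begin{proposition}\label{prop:reduce}
There are a number $M$, computable from $k,h,r,g$, and an algorithm that turns an $r$-expression for a graph $G$ into a graph $G_0$ with at most $2M$ vertices, such that:
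\begin{enumerate}
\item $G$ and $G_0$ have the same induced subgraphs with at most $g$ vertices.
\item If $G$ is $h$-free, then $\cw(G)\leq k$ if and only if $\cw(G_0)\leq k$.
\end{enumerate}
For fixed $k,h,r,g$, the running time is linear in the length of the expression.
\end{proposition}
\begin{proof}
List the $r$-labelled graphs by increasing number of vertices. The \emph{representative} of $H$ is the first graph in the list with the profile of $H$. It can be found by exhaustive search. Start with the single vertex labelled $1$, and repeatedly apply an operation of $r$-terms to two graphs already obtained and add the representative of the result. As there are finitely many profiles, we reach a finite set $\mathcal R$ that is closed under this step. Let $M$ be the largest number of vertices of a graph in $\mathcal R$.

Convert the expression into a prompt $r$-term and process its inner nodes from the leaves upwards. When a node is reached, its children have been replaced by leaves that carry graphs from $\mathcal R$. Evaluate the node to get a graph $H$ with at most $2M$ vertices. At the root, output $G_0=H$. At any other node, replace the subterm by a leaf that carries the representative $H'$ of $H$.

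Since the term is prompt, $H$ is an induced subgraph of the current value. Vertices of $H$ with equal labels have the same neighbours outside $H$. If a later operation joins two label classes of $H$, then they are already complete to each other in $H$. The same then holds in $H'$, which has the same labelled induced subgraphs on two vertices. So the new term is again prompt, and its value is the graph $G'$ of Lemma~\ref{lem:replace}. This lemma gives (1) and (2). The time spent at a node depends only on $k,h,r,g$.
\end{proof}

We arrive at our answer to Problem~\ref{problem}.
\begin{theorem}\label{thm:main}
There are a function $f$ and an algorithm with the following property. Given $k$, $h$ and a graph $G$ with $n$ vertices and $m$ edges, it runs in time $f(k,h)(n^{1+o(1)}+m)$ and either decides whether $\cw(G)\leq k$, or reports correctly that $G$ contains $F_h$ or $F_h^*$ as an induced subgraph.

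If $G$ is $h$-free and $\cw(G)\leq k$, then a $k$-expression for $G$ can be found in time $f(k,h)\,n^{O(1)}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:KS}. Unless it shows $\cw(G)>k$, apply Proposition~\ref{prop:reduce} with $r=2^{k+1}-1$ and $g=3h$. If $G_0$ contains $F_h$ or $F_h^*$, then so does $G$. Otherwise $G$ is $h$-free, and we test $\cw(G_0)\leq k$ by exhaustive search.

For the second statement, start with a $k$-layout of $G_0$ and undo the fewer than $n$ replacements. All intermediate graphs have at most $n$ vertices. To undo a replacement, we repeat the rearrangement from the proof of Theorem~\ref{thm:pieces} as long as some path has $N$ events. Each round lowers the pair formed by the numbers of forks and of switches lexicographically, so there are $O(n^2)$ rounds. A round consists of a search for marks among $N$ events, $O(n^2)$ absorptions, and Steps 1 and 2. So it takes polynomial time, with an exponent independent of $k$ and $h$. We then exchange the pieces as in Lemma~\ref{lem:replace}. The required splitting of a graph with at most $2M$ vertices is found by exhaustive search. The conversions in Proposition~\ref{prop:equiv} take polynomial time as well.
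\end{proof}

The graph $F_h$ is an induced subgraph of $F_{h+1}$, and likewise for $F_h^*$. So Theorem~\ref{thm:main} also locates the negative answers to Problem~\ref{problem2}:
\begin{corollary}
Let $\mathcal C$ be a class that is closed under induced subgraphs. Assume that deciding $\cw(G)\leq k$ for $G\in\mathcal C$ is NP-hard for some fixed $k$. Unless $\mathrm P=\mathrm{NP}$, the class $\mathcal C$ contains all the graphs $F_h$ or all the graphs $F_h^*$.
\end{corollary}

\section{Further results}\label{sec:further}
We first check the hypothesis of Theorem~\ref{thm:main} for some familiar classes. A \emph{half graph of order $h$} in $G$ consists of distinct vertices $y_1,\dots,y_h,w_1,\dots,w_h$ such that $y_aw_b$ is an edge exactly for $a\leq b$. The other pairs are unrestricted. A class is \emph{edge-stable} if the order of such half graphs is bounded. This includes the graphs without a subgraph $K_{t,t}$, and also their complements.
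\begin{corollary}
On each of the following classes, $\cw(G)\leq k$ can be decided in time $f(k)(n^{1+o(1)}+m)$, where $f$ depends on the class:
\begin{enumerate}
\item Every edge-stable class.
\item The graphs without an induced star $K_{1,t}$, for fixed $t$. These include claw-free graphs, unit disk graphs and graphs of bounded independence number.
\item The graphs with no induced $6$-cycle and no induced $3$-sun. These include strongly chordal, chordal bipartite and AT-free graphs, and hence interval, permutation and cocomparability graphs.
\item Circular-arc graphs.
\item Circle graphs.
\item Intersection graphs of axis-parallel boxes in $\mathbb R^d$, for fixed $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
In each case we find an $h$ such that the graphs of the class are $h$-free.
\begin{enumerate}
\item Both $F_h$ and $F_h^*$ contain a half graph of order $h$.
\item In both graphs, $w_h,y_1,\dots,y_h$ induce a star $K_{1,h}$.
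\item The set $S=\set{u_1,u_2,u_3,w_1,w_2,w_3}$ induces a $6$-cycle in $F_3$ and a $3$-sun in $F_3^*$. In both, $u_1,u_2,u_3$ form an asteroidal triple. Neither graph is chordal bipartite, and neither is strongly chordal by \cite{Fa}.
\item The non-neighbours of a vertex in a circular-arc graph induce an interval graph. But in $F_4$ and $F_4^*$, the vertex $y_4$ has no neighbour in $S$.
\item In $F_3$, the set $S\cup\set{y_1}$ induces the bipartite wheel $BW_3$. In $F_3^*$ it induces a graph that becomes $BW_3$ by local complementation at $y_1$. Circle graphs are closed under local complementation, and $BW_3$ is not a circle graph \cite{Bo}.
\item Suppose that $F_h$ or $F_h^*$ has a representation by boxes, where $h=2d+1$. For each $a$, the boxes of $u_a$ and $w_a$ are separated in some coordinate. For two indices $a\neq b$ this happens in the same coordinate and in the same order, say with $u_a$ before $w_a$ and $u_b$ before $w_b$. We may assume that $u_a$ ends no later than $u_b$ in this coordinate. Then the boxes of $u_a$ and $w_b$ are disjoint, contrary to \eqref{eq:F}.\qedhere
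\end{enumerate}
\end{proof}

Our reduction preserves small induced subgraphs. This allows us to treat a whole class at once.
\begin{proposition}
Let $\mathcal F$ be a finite set of graphs that contains an induced subgraph of $F_h$ and an induced subgraph of $F_h^*$. Given $\mathcal F$, $h$ and $k$, it is decidable whether all graphs with no induced subgraph in $\mathcal F$ have clique-width at most $k$.
\end{proposition}
\begin{proof}
Assume that there is a counterexample. Let $G$ be a smallest one and let $v\in V(G)$. Take a $k$-layout of $G-v$, split each class according to adjacency to $v$, and attach $v$ at a new root in a class of its own. This shows $\cw(G)\leq 2k+1$. Moreover, $G$ is $h$-free. Apply Proposition~\ref{prop:reduce} with $r=2k+1$ and with $g\geq 3h$ at least the order of each graph in $\mathcal F$. Then $G_0$ is a counterexample with at most $2M$ vertices. Since $M$ is computable, it suffices to inspect all graphs up to this size.
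\end{proof}

\section{Appendix: Expressions, terms and layouts}
Here we supply the proof that was postponed in Section~\ref{sec:prelim}.
\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
\emph{(1) $\Rightarrow$ (2):}
Take the tree of unions of a $k$-expression. The relabellings between a union $t$ and its two children compose to maps $\rho_1$ and $\rho_2$. If a child is a leaf, the map sends $1$ to the label with which that vertex enters the union. Let $J$ be the set of those pairs of labels at $t$ whose images are joined by some operation above $t$. For fixed $k$, these sets are computed from the root downwards in linear time. The resulting term creates only edges of $G$, and it creates each edge at the node where it crosses. So it is prompt and has the value $G$.

\emph{(2) $\Rightarrow$ (1):}
Any map $[k]\to[k]$ can be carried out by first merging each fibre into one of its elements and then permuting the labels. The merging is a sequence of relabellings. The permutation is achieved by renaming the labels throughout the expression built so far. The claim follows by induction on the term.

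\emph{(2) $\Rightarrow$ (3):}
Let $P_t$ be the partition by labels of the value of the subterm at $t$. Then (L1) is clear. An edge $xv$ that crosses at $t$ is created at $t$ or at an ancestor of $t$, by joining two labels. Their label classes contain the classes of $x$ and $v$ in $P_t$, so (L2) holds.

\emph{(3) $\Rightarrow$ (2):}
Number the classes of each $P_t$, starting from $1$. By (L1), the inclusions of the classes of the children of $t$ define maps $\rho_1,\rho_2$, which we extend arbitrarily to unused labels. Let $J$ consist of the pairs of classes of $P_t$ that are complete to each other in $G$. The term creates only edges of $G$, and by (L2) it creates each edge at the node where it crosses. So it is prompt and has the value $G$.
\end{proof}

\end{document}
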